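\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Nodal solutions with arbitrarily many layers]{Nodal solutions with arbitrarily many layers to singularly perturbed elliptic equations with supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

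\begin{document}

\begin{abstract}
We consider the Dirichlet problem for
$$-\e^2\Delta u+|x|^\eta u=|x|^\eta f(u)$$
in an annulus of $\R^{n_1}\times\R^{n_2}$, where $\eta\in\R$ and $f$ may be supercritical. In every dimension $n_1+n_2\ge3$ we construct solutions with any prescribed numbers of layers on two orthogonal families of spheres. The nonlinearity satisfies conditions of Berestycki--Lions type, and neither uniqueness nor nondegeneracy of the ground state is assumed. We also determine the signs and the positions of the layers of every solution of this kind. The signs alternate. The layers stay in the interior if and only if $n_1=n_2$ and $\eta=2$. Otherwise they cluster at a boundary sphere, with an explicit spacing of order $\e|\log\e|$, which triples at a threshold value of $\eta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the singularly perturbed problem
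\begin{equation}\label{eq}
\begin{cases}
-\e^2\Delta u+|x|^\eta u=|x|^\eta f(u)&\text{in }A,\\
u=0&\text{on }\pa A,
\end{cases}
\end{equation}
where $A=\{x\in\R^n:a<|x|<b\}$, $0<a<b$, $n\ge3$, $\eta\in\R$, and $f\in C^1(\R)$ may grow faster than the critical Sobolev power. For $\eta=0$ and subcritical $f$, concentration at points is classical. Ni and Wei \cite{NW} located the peak of a least energy solution in a bounded domain, and Noussair and Wei \cite{NoW} located the two peaks of a least energy nodal solution. D'Aprile and Pistoia \cite{DP} found chains of peaks with alternating signs, held in place by their mutual repulsion and by that of the boundary.

Solutions may also concentrate along spheres, forming \emph{layers}. Radial layers were constructed by Ambrosetti, Malchiodi and Ni \cite{AMN}. Clusters of radial layers with spacing of order $\e|\log\e|$ were obtained by Malchiodi, Ni and Wei \cite{MNW} for the Neumann problem. Positive solutions with layers of higher codimension near the boundary are due to Dancer and Yan \cite{DY} and, in annuli, to Ruf and Srikanth \cite{RS} and Santra and Wei \cite{SW}. Pacella and Srikanth \cite{PS} reduced the problem in $\R^{2N}$ to one in $\R^{N+1}$ and obtained solutions with one or two layers of dimension $N-1$. With this kind of reduction, Manna and Srikanth \cite{MS} found positive solutions with two orthogonal layers, and Zhang, Zhang and Zhong \cite{ZZZ} recently treated a single layer for Hamiltonian systems. Clapp and Manna \cite{CM} constructed nodal solutions with one or two layers in other symmetric domains.

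The closest result to ours is that of Liu, Wei and Zhang \cite{LWZ}. They take $n=2N$ and an odd nonlinearity, subcritical in dimension $N+1$, such that $t^2f'(t)\ge\mu tf(t)>0$ for $t\neq0$ with $\mu>1$, and such that the limit equation has a unique positive solution. They obtain a solution of \eqref{eq} with two positive and two negative layers of dimension $N-1$. The layers tend to $|x|=a$ if $\eta<2$, to $|x|=b$ if $\eta>2$, and to two interior radii if $\eta=2$. The number of layers is dictated there by a least energy argument, and the dimensions by the reduction of \cite{PS}. Our aim is to remove both restrictions, to weaken the hypotheses on $f$, and to describe all the configurations of layers that can occur.

Write $\R^n=\R^{n_1}\times\R^{n_2}$ with $n_1,n_2\ge1$, and $x=(x_1,x_2)$. A function is \emph{invariant} if it depends only on $|x_1|$ and $|x_2|$. For $i=1,2$, the spheres
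$$S_i(r)=\{x:\ |x_i|=r,\ x_{3-i}=0\},\qquad a<r<b,$$
form what we call \emph{side} $i$. They have dimension $k_i$ and codimension $d_i$, where
$$k_i=n_i-1,\qquad m_i=n_{3-i}-1,\qquad d_i=m_i+2.$$
We also set $\kappa_i=k_i-\eta m_i/2$. Fix integers $\ell_1,\ell_2\ge0$, not both zero, with $\ell_i=0$ if $n_i=1$. Side $i$ is \emph{occupied} if $\ell_i\ge1$. With $F(t)=\int_0^tf$, our conditions on $f\in C^1(\R)$ are the following.
\begin{itemize}
\item[(F1)] $f(t)=O(|t|^{1+\gamma})$ as $t\to0$, for some $\gamma\in(0,\frac12]$.
\item[(F2)] $\limsup_{|t|\to\infty}tf(t)/|t|^p<\infty$ for some $p>2$ such that $(d_i-2)p<2d_i$ for each occupied side.
\item[(F3)] $F(t_\pm)>t_\pm^2/2$ for some $t_-<0<t_+$.
\end{itemize}
A \emph{profile} in $\R^d$ is a radial solution $U=U(|y|)$ of
\begin{equation}\label{lim}
-\Delta U+U=f(U)\quad\text{in }\R^d,\qquad U(\infty)=0,
\end{equation}
such that $UU'<0$ for $|y|>0$. Every solution of \eqref{lim} that does not vanish is a translate of a profile \cite{LN}.

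\begin{remark}
The hypotheses of \cite{LWZ} imply (F1)--(F3), because they make $f(t)/t^\mu$ nondecreasing on $(0,\infty)$. Since $d_i<n$ on an occupied side, (F2) allows supercritical growth. By Pohozaev's identity, (F3) is necessary for the existence of profiles of both signs, and for $f(t)=|t|^{p-2}t$ so is the restriction on $p$.
\end{remark}

\begin{definition}\label{def}
A family $(u_\e)$ of invariant functions is \emph{layered}, with fixed signs $\sigma_{i,j}\in\{\pm1\}$ and $\e$-dependent radii $a<r_{i,1}<\dots<r_{i,\ell_i}<b$, if the following hold.
\begin{itemize}
\item[(i)] The differences $r_{i,1}-a$, $r_{i,j+1}-r_{i,j}$ and $b-r_{i,\ell_i}$, divided by $\e$, tend to $\infty$.
\item[(ii)] Every sequence $\e\to0$ has a subsequence along which, for some profiles $U_{i,j}$ in $\R^{d_i}$ of sign $\sigma_{i,j}$,
$$\sup_{x\in A}\Big|u_\e(x)-\sum_{i,j}U_{i,j}\Big(\e^{-1}r_{i,j}^{\eta/2}\dist\big(x,S_i(r_{i,j})\big)\Big)\Big|\to0 .$$
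\end{itemize}
\end{definition}

Our first result gives existence for all values of $n_1,n_2,\eta,\ell_1,\ell_2$.

\begin{theorem}\label{T1}
Assume {\rm(F1)--(F3)}, and prescribe the sign $\sigma_{i,1}$ on each occupied side. For all small $\e$, problem \eqref{eq} has an invariant classical solution $u_\e$, such that $(u_\e)$ is layered with signs $\sigma_{i,j}=(-1)^{j-1}\sigma_{i,1}$. The radii can be chosen so that the positive local maxima and the negative local minima of $u_\e$ are exactly the points of the $\ell_1+\ell_2$ spheres $S_i(r_{i,j})$.
\end{theorem}

The next two results apply to \emph{every} layered family of solutions. We call the problem \emph{balanced} if $n_1=n_2$ and $\eta=2$, and \emph{unbalanced} otherwise.

\begin{theorem}\label{T2}
Assume {\rm(F1)}, and let $(u_\e)$ be a layered family of solutions of an unbalanced problem \eqref{eq}. Let $i$ be an occupied side. Put $q=1$ if $\kappa_i\ne0$, and $q=3$ if $\kappa_i=0$. Then the signs $\sigma_{i,j}$ alternate in $j$, and for $1\le j\le\ell_i$ the following hold.
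\begin{itemize}
\item[(i)] If $\kappa_i>0$, or if $\kappa_i=0$ and $n_i<n_{3-i}$, then
$$r_{i,j}=a+\big(j-\tfrac12+o(1)\big)\,q\,a^{-\eta/2}\,\e|\log\e| .$$
\item[(ii)] If $\kappa_i<0$, or if $\kappa_i=0$ and $n_i>n_{3-i}$, then
$$r_{i,\ell_i+1-j}=b-\big(j-\tfrac12+o(1)\big)\,q\,b^{-\eta/2}\,\e|\log\e| .$$
\end{itemize}
\end{theorem}

For the balanced problem we may assume $\ell_1\ge\ell_2$. Put $\rho_a=a^2/2$, $\rho_b=b^2/2$ and
$$\Theta(t)=\sqrt{t^2-\rho_a^2}+\rho_a\arcsin\frac{\rho_a}{t},\qquad H(t)=\frac{\rho_b-t}{\ell_2-\frac12}.$$

\begin{theorem}\label{T3}
Assume {\rm(F1)}, and let $(u_\e)$ be a layered family of solutions of the balanced problem \eqref{eq}, with $\ell_1\ge\ell_2$. Then the signs alternate on each side, and the limits $\rho_{i,j}=\lim_{\e\to0} r_{i,j}^2/2$ exist. They are given as follows.
\begin{itemize}
\item[(i)] $\rho_{1,j}=\rho_a+(j-\frac12)(\rho_b-\rho_a)/\ell_1$.
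\item[(ii)] If $\ell_2\ge1$, then $\rho_{2,j}=t+(j-1)H(t)$, where $t$ is the unique solution in $(\rho_a,\rho_b)$ of
\begin{equation}\label{tt}
\begin{aligned}
H(t)&=\min\{2(t-\rho_a),\ \Theta(t)+\Theta(\rho_{1,1})\}&&\text{if }\sigma_{1,1}\ne\sigma_{2,1},\\
2(t-\rho_a)&=\min\{H(t),\ \Theta(t)+\Theta(\rho_{1,1})\}&&\text{if }\sigma_{1,1}=\sigma_{2,1}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
(1) Since $\Theta(t)\ge t$, the solution of \eqref{tt} is $t=\rho_a+(\rho_b-\rho_a)/(2\ell_2)$ whenever $\ell_1=\ell_2$ or $b^2\le5a^2$. Both sides are then equally spaced in the variable $|x|^2$. For $n_1=n_2=N$ and $\ell_1=\ell_2=2$, Theorems \ref{T1}--\ref{T3} give the existence and location statements of \cite[Theorems 1.2 and 1.3]{LWZ}, including the radii $\frac12\sqrt{3a^2+b^2}$ and $\frac12\sqrt{a^2+3b^2}$.

(2) If the hole is small, the two sides interact around it. For $(\ell_1,\ell_2)=(2,1)$ and $a/b\to0$, the ratio $\rho_{2,1}/\rho_b$ tends to $7/12$ or to $1/4$, according to the signs, and not to $1/2$.

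(3) If $2\le n_1<n_2$ and $2k_1/m_1\le\eta<2k_2/m_2$, the layers of side $2$ go to the inner boundary. Those of side $1$ go to the outer boundary, except at $\eta=2k_1/m_1$. Thus one solution can concentrate at both boundary components, on spheres of different dimensions.
\end{remark}

The proofs have two ingredients. The first is a balance of forces for each layer, obtained from a local Pohozaev identity and logarithmic estimates of Green's function in the spirit of \cite{V,NW}. At $\kappa_i=0$ the force of order $\e$ exerted by the geometry disappears. The next one has order $\e^3$ and is proportional to $n_{3-i}-n_i$, which explains both the factor $3$ and the role of the balanced case. The second ingredient is a modification of the energy that turns the ground states into global minimizers. It lets us minimize over the function and the positions of the layers simultaneously, even when the two sides have different energy scales. Several known ideas enter here. The truncation away from the layers comes from del Pino and Felmer \cite{dPF}, and the use of the compact set of all ground states from Byeon and Jeanjean \cite{BJ}. Variational substitutes for the Lyapunov--Schmidt reduction appear in \cite{BT,CPS}. Adding a squared derivative to a functional is a device from the theory of exact penalties \cite{DG}.

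Throughout, $C,c,c_1,\dots$ are positive constants independent of $\e$. Section 2 collects coordinates and basic estimates. Section 3 proves the balance of forces. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Preliminary results}

\subsection{Coordinates}
Fix an occupied side, say $i=1$, and drop the index. Write $|x_1|=r\cos\theta$ and $|x_2|=r\sin\theta$. Let $\beta=1+\eta/2$ and $s(\zeta)=\zeta^\beta/\beta$, with $s(\zeta)=\log\zeta$ if $\beta=0$. We regard invariant functions as functions of $z=(z_1,z')\in\R\times\R^{d-1}$, radial in $z'$, by setting
$$z_1+\mathrm i|z'|=s(re^{\mathrm i\theta}).$$
Such functions of $z$ are called \emph{axisymmetric}. This is a change of variables for $\theta\le2\theta_0$, with $\theta_0>0$ small and fixed. Since $|s'|^2=r^\eta$, it takes the metric $r^\eta(dr^2+r^2d\theta^2)$ to the Euclidean one. The measure $dx$ is proportional to $r^{k+m+1}\cos^k\theta\sin^m\theta\,dr\,d\theta$. Hence, for invariant $u,w,\phi$ with $\phi$ supported in $\{\theta<2\theta_0\}$,
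\begin{equation}\label{K}
\begin{gathered}
\int_A\big(\e^2\nabla u\cdot\nabla\phi+|x|^\eta w\phi\big)dx=C_0\int K\big(\e^2\nabla u\cdot\nabla\phi+w\phi\big)dz,\\
K=r^\kappa\cos^k\theta\Big(\frac{\beta\sin\theta}{\sin\beta\theta}\Big)^m .
\end{gathered}
\end{equation}
Here $\sin(\beta\theta)/\beta$ means $\theta$ if $\beta=0$. The weight $K$ is positive and smooth in $z$, because $\log r$ and $\theta^2$ are smooth in $z$. Moreover,
$$\log K=\kappa\log r+\Big(\frac{m(\beta^2-1)}6-\frac k2\Big)\theta^2+O(\theta^4).$$
If $\kappa=0$, then $m>0$ and $\beta=1+k/m$, so the coefficient of $\theta^2$ is $k(k-m)/(6m)$. In that case $z_1>0$ and $\beta\theta=\arctan(|z'|/z_1)$. It follows that
\begin{equation}\label{dK}
\pa_1\log K=\begin{cases}\kappa r^{-\beta}+O(|z'|^2)&\text{if }\kappa\ne0,\\[2pt]
\dfrac{k(m-k)}{3m\beta^2}\dfrac{|z'|^2}{z_1^3}+O(|z'|^4)&\text{if }\kappa=0.\end{cases}
\end{equation}

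We work in the variable $y=z/\e$. Let $\Omega\subset\R^d$ be the shell bounded by $\Gamma^-=\{\e|y|=|s(a)|\}$ and $\Gamma^+=\{\e|y|=|s(b)|\}$. If $\beta=0$, let it be the slab bounded by $\Gamma^-=\{\e y_1=s(a)\}$ and $\Gamma^+=\{\e y_1=s(b)\}$. Our side becomes a segment of the $y_1$-axis, with $\Gamma^-$ on its left and $\Gamma^+$ on its right. Radii $r_1<\dots<r_\ell$ correspond to \emph{peaks} $P_j=\xi_je_1$, where $\xi_j=s(r_j)/\e$. The \emph{gaps} are
$$L_0=2\dist(P_1,\Gamma^-),\qquad L_j=\xi_{j+1}-\xi_j\quad(1\le j<\ell),\qquad L_\ell=2\dist(P_\ell,\Gamma^+).$$
They satisfy
\begin{equation}\label{sum}
\tfrac12L_0+L_1+\dots+L_{\ell-1}+\tfrac12L_\ell=(s(b)-s(a))/\e .
\end{equation}
We write $D$ for the length distance in $\overline\Omega$, and $\mathsf d$ for the length distance in $\overline A$ of the metric $\e^{-1}|x|^{\eta/2}|dx|$.

In the balanced case $\beta=2$ and $K\equiv1$, and the change of variables is valid for all $\theta\in[0,\pi/2]$. This is the reduction of \cite{PS}. The other side then lies on the negative axis. Its peaks $P'_1,P_2',\dots$, with signs $\sigma'_j$, are counted among the peaks in $\Omega$. A shortest path from a point $y$ near the positive axis to such a peak $Q$ consists of two tangents to the hole and an arc. Therefore
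\begin{equation}\label{geo}
\e D(y,Q)=\Theta(\e|y|)+\Theta(\e|Q|)-\rho_a\angle(y,e_1),\qquad \Theta'(t)=\sqrt{1-\rho_a^2/t^2}.
\end{equation}

\subsection{Linear estimates}
Let $d\omega$ be the normalized measure on $S^{d-1}$, and let $\Psi(t)=\int e^{t\omega_1}d\omega$. Then $\Psi(|y|)$ solves $\Delta\Psi=\Psi$. As $t\to\infty$, we have $\Psi(t)=e^{t+o(t)}$ and $\Psi'(t)/\Psi(t)\to1$. If $\Delta w=w$ near $\overline{B_t(y)}$, then
\begin{equation}\label{mean}
\int w(y+t\omega)\,d\omega=\Psi(t)w(y),\qquad \int w(y+t\omega)\,\omega\,d\omega=\Psi'(t)\nabla w(y).
\end{equation}
The second formula follows from the first, applied to $\nabla w$, and the divergence theorem. In particular,
\begin{equation}\label{grad}
|\nabla\log w(y)|\le\Psi(t)/\Psi'(t)\qquad\text{if }w>0 .
\end{equation}

\begin{lemma}\label{Ldec}
Let $0<\nu'<\nu$. For small $\e$ the following holds. Let $Z\subset\overline A$ be closed and nonempty. Let $w\ge0$ be bounded and continuous on $\overline A\setminus Z$, vanish on $\pa A\setminus Z$, and satisfy $\e^2\Delta w\ge\nu^2|x|^\eta w$ weakly in $A\setminus Z$. Then
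$$w\le C(\sup w)\,e^{-\nu'\mathsf d(\cdot,Z)},$$
with $C$ independent of $\e$, $Z$ and $w$. The same holds in $\Omega$ for $\Delta w\ge\nu^2w$, with $D$ in place of $\mathsf d$.
\end{lemma}

\begin{proof}
Take $\nu''\in(\nu',\nu)$ and $t$ so large that $\Psi(\nu''t)\ge4e^{\nu't}$, with $\Psi$ computed in dimension $n$. Let $W=we^{\nu'\mathsf d(\cdot,Z)}$, and suppose $\mathsf d(x_0,Z)>2t$. The points of $\overline A$ in the ball of center $x_0$ and radius $\e t|x_0|^{-\eta/2}$ are within $\mathsf d$-distance $t+o(1)$ of $x_0$. In this ball the zero extension of $w$ satisfies $\e^2\Delta w\ge\nu''^2|x_0|^\eta w$. Comparison with the radial solution bounds $w(x_0)$ by $\Psi(\nu''t)^{-1}$ times the supremum of $w$ on the ball. So $W(x_0)\le\frac12\sup W$, and therefore $\sup W\le e^{2\nu't}\sup w$. The proof in $\Omega$ is the same. In the slab one first truncates the distance to make $W$ bounded.
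\end{proof}

Let $G$ be the fundamental solution of $-\Delta+1$ in $\R^d$, and let $G_\Omega\le G$ be the Dirichlet Green's function of $\Omega$. Lemma \ref{Ldec} and interior estimates give, for every $\tau>0$,
\begin{equation}\label{green}
G_\Omega(x,y)+|\nabla_xG_\Omega(x,y)|\le C_\tau\big(1+|x-y|^{1-d}\big)e^{-(1-\tau)D(x,y)}\quad\text{if }\dist(x,\pa\Omega)\ge3 .
\end{equation}

\subsection{Profiles}
Put
$$e(v)=\tfrac12|\nabla v|^2+\tfrac12v^2-F(v),\qquad J(v)=\int_{\R^d}e(v),\qquad \cP(v)=dJ(v)-\int_{\R^d}|\nabla v|^2.$$
By (F1) and comparison, a profile and its first two derivatives are $O(e^{-(1-\tau)|y|})$ for every $\tau>0$.

\begin{lemma}\label{Lprof}
Let $U$ be a profile. Then $U''(0)\neq0$, the number $a_U=\int f(U)\Psi(|y|)\,dy$ is nonzero and has the sign of $U$, and the integrals $\int e(U)$ and $\int|y'|^2e(U)$ are positive.
\end{lemma}

\begin{proof}
Say $U>0$. If $U''(0)=0$, then $f(U(0))=U(0)$, and $U$ is constant by uniqueness for the radial equation. This is impossible.

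The function $W=t^{d-1}(U\Psi'-U'\Psi)$ satisfies $W\ge t^{d-1}U\Psi'>0$ and $W'=t^{d-1}f(U)\Psi$. Thus $|W'|\le CU^\gamma W$ for $t\ge1$. Since $U^\gamma$ is integrable, $a_U=|S^{d-1}|W(\infty)>0$.

Finally, multiply \eqref{lim} by $y_1|y'|^{2l}\pa_1U$ for $l=0,1$. As $U$ is radial, this gives $\int|y'|^{2l}e(U)=(1+2l)\int|y'|^{2l}(\pa_1U)^2>0$.
\end{proof}

We use the following known facts. Existence is proved in \cite{BL,BGK}, the variational characterization in \cite{JT}, and compactness and decay in \cite{BJ} for $d\ge3$ and in \cite{BJT} for $d=2$.

\begin{proposition}\label{Pgs}
Let $d\ge2$. Assume {\rm(F1)}, {\rm(F3)} and $|f(t)|\le C|t|^{p-1}$ for large $|t|$, where $p>2$ and $(d-2)p<2d$. Then
$$c_*=\inf\{J(v):\ v\in H^1(\R^d)\setminus\{0\},\ v\ge0,\ \cP(v)=0\}$$
is positive. The set $\cS$ of positive profiles with $J(U)=c_*$ is nonempty and compact in $H^1(\R^d)$. Its elements satisfy $\cP(U)=0$ and $U\le Ce^{-c|y|}$ with uniform constants.
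\end{proposition}

The same holds for negative profiles, by passing to $-f(-t)$.

\section{The interaction estimates}

In this section we assume only (F1), and we work along a sequence $\e\to0$. Let $u=u_\e$ be invariant, vanish on $\pa A$, and satisfy (i) and (ii) of Definition \ref{def} with fixed profiles. We assume that $u$ solves \eqref{eq}, except that in a ball $B_R(P_j)$ of fixed radius around each peak of each side the equation is
\begin{equation}\label{almost}
-\dv(K_j\nabla u)+K_j(u-f(u))=-\lambda_j\psi_j(\cdot-P_j),\qquad K_j(y)=\frac{K(\e y)}{K(\e P_j)} .
\end{equation}
Here $\psi_j\in C_c^\infty(B_R)$ is fixed and axisymmetric, and $\lambda_j\to0$. By \eqref{K}, solutions of \eqref{eq} correspond to $\lambda_j=0$. Elliptic estimates give $u(P_j+\cdot)\to U_j$ in $C^2_{\rm loc}$. Set
$$M_j=-\int\psi_j(\cdot-P_j)\,\pa_1u,\qquad \alpha_0=\alpha_\ell=1,\qquad \alpha_j=-\sigma_j\sigma_{j+1}\quad(1\le j<\ell).$$

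Given $L=L_\e\to\infty$, the symbol $E(t)$ stands for any quantity that is $e^{-t+o(L)}$ when $t\le2L$ and is zero when $t>2L$. Different occurrences may denote different quantities.

\begin{proposition}\label{Pbal}
Let $P=P_j$. Suppose that $L\to\infty$ and that, for a fixed $c\in(0,\frac12]$:
\begin{itemize}
\item[(a)] $\dist(P,\pa\Omega)\ge L/2$, and $D(P,Q)\ge L$ for every other peak $Q$ in $\Omega$;
\item[(b)] each peak $Q$ with $D(P,Q)\le2L$ is at distance at least $cL$ from $\pa\Omega$ and from all other peaks;
\item[(c)] $L\le3|\log\e|$ in the unbalanced case.
\end{itemize}
Then there is $\vartheta>0$ such that
\begin{equation}\label{bal}
\alpha_{j-1}E(L_{j-1})-\alpha_jE(L_j)-\sigma_1\sigma_1'E(D(P_1,P_1'))=V_j+\lambda_jM_j+O(e^{-(1+\vartheta)L}).
\end{equation}
The third term on the left is present only if the problem is balanced, $j=1$, and the other side is occupied. In the balanced case $V_j=0$. In the unbalanced case $C^{-1}\e^q\le|V_j|\le C\e^q$, with $V_j>0$ in case {\rm(i)} of Theorem \ref{T2} and $V_j<0$ in case {\rm(ii)}.
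\end{proposition}

\begin{proof}
Below, $\tau>0$ is arbitrarily small and $\vartheta$ may decrease from line to line. By (a), $\e L$ is bounded.

\emph{Step 1: decay.} Let $\delta(y)$ be the $D$-distance from $y$ to the set of peaks in $\Omega$. In the unbalanced case replace $\delta$ by $\min\{\delta,c_0/\e\}$, where $c_0$ is so small that every path in $\overline A$ from $\{\theta\le\theta_0\}$ to $\{\theta\ge2\theta_0\}$ has $\mathsf d$-length at least $c_0/\e$. Then $\delta$ is at most the $\mathsf d$-distance to the layers, on $\{\theta\le\theta_0\}$ in the unbalanced case and everywhere in the balanced case. At a large $\mathsf d$-distance from the layers we have $|f(u)|\le\tau|u|$. So Kato's inequality, Lemma \ref{Ldec} and elliptic estimates give, on the same set,
\begin{equation}\label{dec}
|u|+|\nabla u|\le C_\tau e^{-(1-\tau)\delta}.
\end{equation}

In the balanced case let $v=u$. Otherwise let $v=\zeta(\theta)u$, extended by zero to $\Omega$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,\theta_0/2]$ and to $0$ beyond $\theta_0$. Let $\mu=-\Delta v+v$, so that $v=G_\Omega\mu$. The terms of $\mu$ that come from $\nabla K$ and from the derivatives of $\zeta$ occur only in the unbalanced case. They are $O(\e(|u|+|\nabla u|))$, and $\e\le e^{-L/3}$ by (c). With (F1) we obtain
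\begin{equation}\label{mu}
|\mu|\le C_\tau\exp\big(-(1-\tau)\delta-\tfrac\gamma2\min\{\delta,L\}\big).
\end{equation}

\emph{Step 2: the Pohozaev identity.} Let $\rho=(\frac12-\frac{\gamma}{32})L$, so that $(2+\frac\gamma2)\rho\ge(1+\frac\gamma8)L$. Let $B_P=B_\rho(P)$, with outer normal $\nu$. On this ball $\delta=|y-P|$ and $v=u$. Multiplying \eqref{almost} by $\pa_1u$ gives
$$\int_{\pa B_P}K_j\big(e(u)\nu_1-\pa_\nu u\,\pa_1u\big)=V_j+\lambda_jM_j,\qquad V_j:=\int_{B_P}\pa_1K_j\,e(u).$$
On $\pa B_P$ we replace $K_j$ by $1$ and drop $F(u)$. We have $K_j-1=O(\e L)$, and $K_j\equiv1$ in the balanced case. So by \eqref{dec}, (F1) and (c), the error is $O(e^{-(1+\vartheta)L})$. The resulting boundary integral equals $\int_{B_P}\mu\,\pa_1v$. Hence
\begin{equation}\label{poh}
\int_{B_P}\mu\,\pa_1v=V_j+\lambda_jM_j+O(e^{-(1+\vartheta)L}).
\end{equation}
Now $\pa_1K_j(y)=\e K_j(y)(\pa_1\log K)(\e y)$. The assertions on $V_j$ follow from \eqref{dK}, \eqref{dec}, dominated convergence and Lemma \ref{Lprof}.

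\emph{Step 3: averaging.} Call a peak $Q\ne P$ \emph{near} if $D(P,Q)\le2L$, and put $B_Q=B_{cL/4}(Q)$. By (a) and (b) these balls are disjoint, and their $\sqrt L$-neighborhoods lie in $\Omega\setminus B_{L/2}(P)$. For $Q$ near or $Q=P$, let $\mu_Q=\mu1_{B_Q}$, and write $U_Q$, $\sigma_Q$ and $a_Q=a_{U_Q}$ for the corresponding profile, sign and constant. By \eqref{mu},
\begin{equation}\label{muQ}
|\mu_Q(y)|\le Ce^{-(1+\gamma/4)|y-Q|},
\end{equation}
and $\mu_Q(Q+\cdot)\to f(U_Q)$ locally uniformly.

Let $w$ be any positive solution of $\Delta w=w$ in the $\sqrt L$-neighborhood of $B_Q$. By \eqref{grad}, $w+|\nabla w|\le3w(Q)e^{(1+o(1))|y-Q|}$ in $B_Q$. By dominated convergence, replacing $\mu_Q$ by $f(U_Q(\cdot-Q))1_{B_Q}$ in the integrals below therefore costs $o(w(Q))$. Applying \eqref{mean} to $w$ and to $\pa_1w$, we obtain, uniformly in $w$,
\begin{equation}\label{avg}
\int\mu_Qw=(a_Q+o(1))w(Q),\qquad\int\mu_Q\pa_1w=a_Q\pa_1w(Q)+o(w(Q)).
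\end{equation}

\emph{Step 4: decomposition of the force.} Let $w_Q=G_\Omega\mu_Q$ and $\mu_*=\mu-\mu_P-\sum_{Q\text{ near}}\mu_Q$. Let $h^\pm$ be the bounded solution of $\Delta h=h$ in $\Omega$ which equals $G*\mu_P$ on $\Gamma^\pm$ and $0$ on $\Gamma^\mp$. Then $G_\Omega\mu_P=G*\mu_P-h^--h^+$. Since $\pa_1G$ is odd, $\int\mu_P\,\pa_1(G*\mu_P)=0$. Hence
\begin{equation}\label{split}
\int\mu_P\,\pa_1v=\int\mu_P\,\pa_1\Big(\sum_{Q\text{ near}}w_Q-h^--h^++G_\Omega\mu_*\Big).
\end{equation}
At points $y$ outside $B_P$ and all the balls $B_Q$ we have
$$D(P,y)+\delta(y)+\tfrac\gamma2\min\{\delta(y),L\}\ge(1+2\vartheta)L .$$
Indeed, the left side is at least $(2+\frac\gamma2)\rho$ if $\delta(y)=D(y,P)$. It is at least $L+\gamma cL/8$ if $\delta(y)=D(y,Q)$ with $Q$ near, and at least $2L$ in the remaining cases. For $x\in B_P$ we also have
$$(1-\tau)D(x,y)\ge\tau|x-y|+(1-2\tau)D(P,y)-|x-P|.$$
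Thus \eqref{green} and \eqref{mu} give $|\nabla G_\Omega\mu_*(x)|\le Ce^{|x-P|-(1+\vartheta)L}$. By \eqref{muQ}, the last term in \eqref{split} is $O(e^{-(1+\vartheta)L})$.

\emph{Step 5: the size of each term.} By \eqref{avg}, uniformly,
$$w_Q=(a_Q+o(1))G_\Omega(\cdot,Q)\ \text{ in }B_{L/2}(P),\qquad G*\mu_P=(a_P+o(1))G(\cdot-P)\ \text{ on }\pa\Omega .$$
So each of the functions $w=\sigma_Qw_Q$ and $w=\sigma_Ph^\pm$ is a positive solution of $\Delta w=w$ in $B_{L/2}(P)$. We call $Q$, respectively $\Gamma^\pm$, its \emph{source}, and we put
$$\phi=D(\cdot,Q),\qquad\text{respectively}\qquad \phi=\dist(P,\Gamma^\pm)+\dist(\cdot,\Gamma^\pm).$$
Lemma \ref{Ldec} gives
\begin{equation}\label{up}
w\le C_\tau e^{-(1-\tau)\phi}\quad\text{in }B_{L/2}(P).
\end{equation}
By \eqref{avg}, a term with $\phi(P)\ge(1+c')L$, for a fixed $c'>0$, is absorbed in the error. Suppose from now on that $\phi(P)\le2L$. We claim that
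\begin{equation}\label{size}
w(P)=e^{-\phi(P)+o(L)} .
\end{equation}

Only the lower bound needs proof. We have $G_\Omega(\cdot,Q)\ge1/C$ on $\pa B_1(Q)$. Join this sphere to $P$ by a shortest path among those staying at distance at least $\sqrt L$ from $\pa\Omega$. Its length is $D(P,Q)+o(L)$. By \eqref{grad}, $|\nabla\log G_\Omega(\cdot,Q)|$ is bounded on the initial piece of length $\sqrt L$, and is at most $1+o(1)$ on the rest. Integration gives \eqref{size} for $w_Q$.

For $h^\pm$, let $y_0$ be the point of $\Gamma^\pm$ closest to $P$. On $\Gamma^\pm\cap B_1(y_0)$ we have $w\ge e^{-|P-y_0|-o(L)}$. By the maximum principle, the same bound holds at the point of the segment $[y_0,P]$ at distance $1$ from $y_0$. Integrating \eqref{grad} along this segment as before gives \eqref{size}.

\emph{Step 6: the direction of each term.} Suppose that the source lies to the left of $P$. We claim that there are small $c_1,c_2>0$ such that, for $t=c_1L$ and $\omega\in S^{d-1}$,
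\begin{equation}\label{dir}
\phi(P+t\omega)\ge\phi(P)-(1-c_2)t\qquad\text{whenever }\omega_1\ge-c_2 .
\end{equation}
If the source is $\Gamma^-$ or a peak of the same side, this follows from
$$\phi(P+t\omega)\ge\phi(P)+t\omega_1-C\e t^2,\qquad \e t\le Cc_1.$$
If it is a near peak of the other side, then $L\ge\rho_a/\e$, and (a) gives $\rho_a/(\e|P|)\le1-c_3$. By \eqref{geo}, for $\omega_1\ge-c_2$,
$$\phi(P+t\omega)\ge\phi(P)-c_2t-(1-c_3)t-C\e t^2 .$$
This proves \eqref{dir} in all cases.

By \eqref{up} and \eqref{dir}, the integral of $w(P+t\omega)$ over $\{\omega_1\ge-c_2\}$ is at most $e^{-\phi(P)+(1-c_2)t+o(L)}$. By \eqref{mean} and \eqref{size}, its integral over the whole sphere is $e^{-\phi(P)+t+o(L)}$. The second formula in \eqref{mean} therefore yields
$$-1-o(1)\le\pa_1w(P)/w(P)\le-c_2+o(1).$$
With \eqref{avg} we conclude that $\int\mu_P\,\pa_1w=-\sigma_PE(\phi(P))$. For a source on the right, the same argument gives $+\sigma_PE(\phi(P))$.

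\emph{Step 7: conclusion.} The two sources adjacent to $P$ on its own side contribute $\alpha_{j-1}E(L_{j-1})-\alpha_jE(L_j)$ to \eqref{split}. If $j=1$, the peak $P_1'$ contributes $-\sigma_1\sigma_1'E(D(P_1,P_1'))$. Every other source has $\phi(P)\ge(1+c')L$, for the following reasons.
\begin{itemize}
\item A near peak of the same side lying behind a neighbor of $P$ has $\phi(P)\ge(1+c)L$, by (a) and (b). A boundary component lying behind a neighbor has $\phi(P)\ge2L$.
\item If $j\ge2$, a peak of the other side has $\phi(P)\ge L_{j-1}+2\rho_a/\e$, and $\e L$ is bounded.
\item If $j=1$ and $Q\ne P'_1$ is a near peak of the other side, then $P_1'$ is near too and $L\ge\rho_a/\e$. So (b) and \eqref{geo} give
$D(P,Q)-D(P,P'_1)\ge\Theta'(\e|P_1'|)\,|Q-P_1'|\ge c'L$.
\end{itemize}
Now \eqref{bal} follows from \eqref{poh} and \eqref{split}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Truncation}
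Suppose $f(t_1)<t_1$ for some $t_1>t_+$. Redefine $f$ on $(t_1,\infty)$ so that it remains $C^1$, satisfies $f(t)<t$ there, and vanishes for large $t$. By the maximum principle, the profiles and the solutions of \eqref{eq} for the new function do not exceed $t_1$. So they solve the original equations. If there is no such $t_1$, then $f(t)\ge t$ for $t>t_+$. We argue in the same way for $t<0$. We may thus assume that $0\le tf(t)\le C|t|^p$ for large $|t|$, and Proposition \ref{Pgs} applies in each relevant dimension and for both signs.

Choose $M$ larger than the uniform bounds of all these sets $\cS$, and such that $tf(t)\ge0$ for $|t|\ge M$. Let $\tilde f$ be the product of $f$ with a cutoff that takes values in $[0,1]$, has compact support and equals $1$ on $[-M,M]$. Put
$$f_0(t)=\int_0^t\min\{\tilde f',\tfrac12\}.$$
Then $f_0=f$ on some interval $[-\delta_0,\delta_0]$. For a given sign $\sigma$ let $f_1=(\tilde f-f_0)1_{\{\sigma t>0\}}$. The functions $f_0$ and $f_1$ are $C^1$, and they are bounded together with their derivatives. Their primitives vanishing at $0$ satisfy
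\begin{equation}\label{FF}
F_1\ge0,\qquad F_1=0\ \text{ on }[-\delta_0,\delta_0],\qquad F_0+F_1\le F .
\end{equation}

\subsection{Ground states as global minimizers}
Fix a dimension $d$ and a sign $\sigma$. We write the argument for $\sigma=+1$; the other case is symmetric. For $U\in\cS$ let $\mathcal L=-\Delta+1-f'(U)$, $Z=y\cdot\nabla U$ and $W_U=\iota U-Z$, where $\iota>0$. We have $\mathcal LZ=-2\Delta U$, $\int|\nabla U|^2=dc_*$ and $\cP'(U)w=-2\int\nabla U\cdot\nabla w$. Hence
$$\langle\mathcal LW_U,W_U\rangle=(2-d-4\iota)dc_*+O(\iota^2),\qquad \cP'(U)W_U=(2-d-2\iota)dc_* .$$
Fix $\iota$ so small that both quantities are negative, uniformly on $\cS$. By uniform exponential decay and elliptic estimates, $\{W_U:U\in\cS\}$ is compact in $H^1$. Let $(\varphi_l)$ be an orthonormal basis of $H^1_{\rm rad}(\R^d)$ consisting of functions in $C_c^\infty$, and define
$$Tv=\sum_{l\le l_0}\langle\iota v-y\cdot\nabla v,\varphi_l\rangle_{H^1}\,\varphi_l .$$
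For $l_0$ large, compactness gives
\begin{equation}\label{neg}
\max_{U\in\cS}\langle\mathcal L\,TU,TU\rangle<0,\qquad\max_{U\in\cS}\cP'(U)TU<0 .
\end{equation}
Take $R_0$ such that $B_{R_0}$ contains the supports of $\varphi_1,\dots,\varphi_{l_0}$, and $U<\delta_0/2$ outside $B_{R_0-1}$ for all $U\in\cS$. Let $R=R_0+1$. Integration by parts shows that $T$ is a bounded operator on $L^1(B_R)$, whose range is a finite dimensional space of radial functions in $C_c^\infty(B_{R_0})$.

Let $\chi\in C_c^\infty(B_R)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{R_0}$. Put $\psi=\sigma y_1\chi$. For $v\in L^1(B_R)$ and a weight $\cK\in C^1(\overline{B_R})$ define
\begin{gather*}
\lambda(v)=\int\psi v,\qquad g_\cK(v)=\int v\big(-\dv(\cK\nabla Tv)+\cK Tv\big)-\int\cK\,(f_0+f_1)(v)\,Tv,\\
N_\cK(v)=-\int\cK\chi F_1(v)+\Lambda g_\cK(v)^2+\tfrac12\lambda(v)^2 .
\end{gather*}
Finally, let $\cQ(v)=\int_{\R^d}\big(\frac12|\nabla v|^2+\frac12v^2-F_0(v)\big)\ge0$.

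\begin{lemma}\label{Lmin}
There are $\Lambda,\delta_1>0$ with the following property. If $v\in H^1(\R^d)$ is axisymmetric and its $L^1(B_R)$-distance from $\cS$ is less than $\delta_1$, then $\cQ(v)+N_1(v)\ge c_*$, with equality exactly when $v\in\cS$. Moreover, $1+2\Lambda g_1'(U)[TU]\le-1$ for $U\in\cS$.
\end{lemma}

\begin{proof}
Let $I(v)=\cQ(v)-\int\chi F_1(v)$, so that $g_1(v)=I'(v)[Tv]$. For $U\in\cS$ we have $I(U)=c_*$, $I'(U)=0$ and $\lambda(U)=0$. So equality holds on $\cS$. By \eqref{neg} and compactness, there are $\nu,t_0>0$ such that, for $U\in\cS$ and $|t|\le t_0$,
$$U+tTU>0,\qquad \frac{d^2}{dt^2}I(U+tTU)\le-3\nu,\qquad \pm\cP(U\pm t_0TU)<0 .$$
Take $\Lambda=1/\nu$. Since $g_1'(U)[TU]=\langle\mathcal L\,TU,TU\rangle\le-3\nu$, the last assertion holds.

Now suppose $\|v-U\|_{L^1(B_R)}<\delta_1$ with $U\in\cS$, and $\cQ(v)+N_1(v)\le c_*$. We have $f_0'\le\frac12$ and $\cQ'(U)w=\int\chi f_1(U)w$. Therefore
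$$c_*\ge I(v)\ge c_*+\tfrac14\|v-U\|_{H^1}^2-2\|f_1\|_\infty\delta_1 .$$
So $v$ is as close to $U$ in $H^1$ as we wish, if $\delta_1$ is small. Put $v_t=v+tTv$. By continuity, $\frac{d^2}{dt^2}I(v_t)\le-2\nu$ on $[-t_0,t_0]$, and for some $t$ in this interval the positive part $v_t^+$ is nonzero and satisfies $\cP(v_t^+)=0$. Proposition \ref{Pgs} and \eqref{FF} give
\begin{align*}
c_*\le J(v_t^+)\le I(v_t^+)\le I(v_t)&\le I(v)+tg_1(v)-\nu t^2\\
&\le\cQ(v)+N_1(v)-\tfrac\Lambda2g_1(v)^2-\tfrac\nu2t^2-\tfrac12\lambda(v)^2 .
\end{align*}
Hence $\cQ(v)+N_1(v)=c_*$, which proves the inequality. We also get $t=g_1(v)=\lambda(v)=0$, $v\ge0$, $J(v)=c_*$, and $F(v)=F_0(v)+\chi F_1(v)$ almost everywhere.

Thus $v$ is a local minimizer of $\cQ+N_1$ among axisymmetric functions, at which both squares vanish. By symmetry, $I'(v)=0$. For almost every $y$, the nonnegative function $F-F_0-\chi(y)F_1$ vanishes at $v(y)$, and so does its derivative. Hence $v$ solves \eqref{lim}. It follows that $v=\tilde U(\cdot-\xi e_1)$ with $\tilde U\in\cS$ and $\xi\in\R$. Since $\tilde U$ is strictly decreasing, reflection in $\{y_1=0\}$ shows that $\lambda(v)$ has the sign of $\xi$. So $\xi=0$.
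\end{proof}

Choose a Lipschitz and G\^ateaux differentiable function $\varpi:L^1(B_R)\to[0,1]$ which equals $1$ near $\cS$ and is supported in the $\delta_1$-neighborhood of $\cS$. For instance, one can take
$$\varpi(v)=1-\prod_l\Big(1-\varpi_0\Big(\int_{B_R}\big(\sqrt{1+(v-U_l)^2}-1\big)\Big)\Big),$$
with a smooth cutoff $\varpi_0$ near $0$ and a fine finite net $(U_l)$ in $\cS$. Define
$$\widehat N_\cK=\varpi N_\cK+(1-\varpi)(c_*+1).$$
This functional is bounded, Lipschitz and G\^ateaux differentiable on $L^1(B_R)$, uniformly for $\cK$ bounded in $C^1$. In particular its derivative is bounded in $L^\infty(B_R)$. Also, $\widehat N_\cK\to\widehat N_1$ uniformly as $\cK\to1$ in $C^1$. Since $\cQ\ge0$, Lemma \ref{Lmin} shows that
\begin{equation}\label{glob}
\text{the minimizers of $\cQ+\widehat N_1$ among axisymmetric $H^1$ functions form the set $\cS$.}
\end{equation}

\subsection{Minimization}
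Let $L=\frac12|\log\e|$. A configuration $\mathbf P$ of $\ell_1+\ell_2$ peaks is \emph{admissible} if all its gaps are at least $L$. For small $\e$ the admissible configurations form a nonempty compact set. Give the peaks the alternating signs in the theorem. For invariant $u\in H_0^1(A)$ and a peak $P$, put $u_P=u(P+\cdot)$ and $K_P=K(\e(P+\cdot))/K(\e P)$. Define
$$\cJ(u,\mathbf P)=\int_A\Big(\frac{\e^2}2|\nabla u|^2+|x|^\eta\Big(\frac{u^2}2-F_0(u)\Big)\Big)dx+\sum_PC_0\e^dK(\e P)\,\widehat N_{K_P}(u_P).$$
Each term of the sum uses the coordinates, dimension and sign of its own peak. The integral is convex and coercive. The sum is bounded, and by Rellich's theorem it is continuous under weak convergence of $u$ and convergence of $\mathbf P$. So $\cJ$ has a minimizer $(u,\mathbf P)$ with $\mathbf P$ admissible. It suffices to verify the conclusions of the theorem along a subsequence of an arbitrary sequence $\e\to0$.

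\emph{Step 1: the minimizers are layered.} By \eqref{K} and symmetry, $u$ solves
$$-\e^2\Delta u+|x|^\eta(u-f_0(u))=|x|^\eta\,\Xi\quad\text{in }A,$$
where $|\Xi|\le C$ and $\Xi$ is supported in the tubes corresponding to the balls $B_R(P)$. Since $t(t-f_0(t))\ge t^2/2$, the maximum principle gives $|u|\le C$. By Lemma \ref{Ldec}, $|u|\le Ce^{-\mathsf d/2}$, where $\mathsf d$ is the distance to the layers. By elliptic estimates, along a subsequence each $u_P$ converges in $C^1_{\rm loc}$ to an axisymmetric function $U_P\in H^1(\R^d)$.

Let $\phi\in C_c^\infty(\R^d)$ be axisymmetric. For small $\e$, the support of $\phi(\cdot-P)$ lies in $\Omega$ and misses the other balls. Divide the inequality $\cJ(u+\phi(\cdot-P),\mathbf P)-\cJ(u,\mathbf P)\ge0$ by $C_0\e^dK(\e P)$ and pass to the limit. This gives
$$(\cQ+\widehat N_1)(U_P+\phi)\ge(\cQ+\widehat N_1)(U_P).$$
By density and \eqref{glob}, $U_P\in\cS$. Together with the decay of $u$, this proves that the family is layered with the prescribed signs.

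\emph{Step 2: the equation.} By Step 1, for small $\e$ we have $\varpi=1$ near each $u_P$. Moreover $|u|<\delta_0$ outside the balls $B_{R_0-1}(P)$, while on $B_R(P)$ the function $u$ has the sign of the peak and $|u|<M$. So the truncations are inactive. Thus $u$ solves \eqref{eq} outside the balls $B_R(P)$, and around each peak
$$-\dv(K_P\nabla u_P)+K_P(u_P-f(u_P))+2\Lambda g_{K_P}(u_P)\,g'_{K_P}(u_P)+\lambda(u_P)\psi=0$$
when tested against axisymmetric functions. Test with $Tu_P$, which is radial and hence orthogonal to $\psi$. We obtain
$$g_{K_P}(u_P)\big(1+2\Lambda g'_{K_P}(u_P)[Tu_P]\big)=0 .$$
The second factor tends to a negative limit, by Lemma \ref{Lmin}. So $g_{K_P}(u_P)=0$. Therefore \eqref{almost} holds with $\lambda_j=\lambda(u_{P_j})\to0$, and
$$M_j\to-\int\chi\,\frac{y_1^2}{|y|}\,\sigma_jU_j'>0 .$$

\emph{Step 3: the multipliers vanish.} Keep $u$ fixed and move one peak $P_j=\xi_je_1$ slightly. The term containing $F_1$ does not change, because $F_1(u)=0$ near the region where $\chi(\cdot-P_j)$ varies. The term containing $g^2$ changes only to second order, because $g$ is Lipschitz in $\xi_j$ and vanishes at the minimizer. Hence
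\begin{equation}\label{dxi}
\frac{\pa\cJ}{\pa\xi_j}=-C_0\e^dK(\e P_j)\,\lambda_j\big(M_j+O(\e\lambda_j)\big),
\end{equation}
which has the sign of $-\lambda_j$.

Suppose that along a subsequence some gap on one side equals $L$. We may assume that all the ratios $L_j/L$ on this side converge in $[1,\infty]$. One limit is $1$, and by \eqref{sum} one is $\infty$. So there is a peak $P_j$ such that exactly one of $L_{j-1}/L$ and $L_j/L$ tends to $1$.

Proposition \ref{Pbal} applies to this peak with $c=\frac12$. All $\alpha_j$ equal $1$, the third term in \eqref{bal} is absent or zero, and $V_j=O(\e)=O(e^{-2L})$. If $L_{j-1}/L\to1$, then \eqref{bal} gives $\lambda_jM_j=e^{-L+o(L)}>0$. By \eqref{dxi}, $\cJ$ decreases when $P_j$ moves to the right. This motion is admissible since $L_j>L$, a contradiction. If $L_j/L\to1$, we move $P_j$ to the left instead.

Thus all gaps exceed $L$. So $\pa\cJ/\pa\xi_j=0$, and $\lambda_j=0$ for every peak. Therefore $u$ is a classical solution of \eqref{eq}.

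\emph{Step 4: the extrema.} At a positive local maximum or a negative local minimum we have $f(u)/u\ge1$. By (F1) and the decay of $u$, such a point lies at a bounded distance from a peak $P$. Now $u_P\to U_P$ in $C^2_{\rm loc}$, and the only critical point of $U_P$ is the origin, which is nondegenerate by Lemma \ref{Lprof}. So in any fixed ball about $P$, $u$ has exactly one critical point when $\e$ is small. It is a strict local maximum of $|u|$, it lies at distance $o(1)$ from $P$, and by symmetry it lies on the axis. Taking these points as the peaks completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

Fix an occupied side. It is enough to argue along subsequences. Let
$$L_*=q|\log\e|,\qquad L=\min\{L_*,L_0,\dots,L_\ell\}.$$
Then $L\to\infty$, and Proposition \ref{Pbal} applies to every peak of this side. It gives
\begin{equation}\label{ub}
\alpha_{j-1}E(L_{j-1})-\alpha_jE(L_j)=V_j+O(e^{-(1+\vartheta)L}),\qquad|V_j|=e^{-L_*+O(1)},\qquad1\le j\le\ell .
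\end{equation}
We may assume that $L_*/L$ and all the ratios $L_j/L$ converge in $[1,\infty]$. Call a gap \emph{short} if $L_j/L\to1$. By \eqref{sum}, some gap is not short.

Suppose $\lim L_*/L>1$. Then some gap is short, so some peak is adjacent to exactly one short gap. For this peak, one term in \eqref{ub} has size $e^{-L+o(L)}$ and all the others are exponentially smaller. This is impossible. Hence $L=(1+o(1))L_*$ and $|V_j|=e^{-L+o(L)}$.

\subsection{Case (i)}
Here $V_j>0$. If $\alpha_j=1$, then \eqref{ub} gives $\alpha_{j-1}E(L_{j-1})\ge e^{-L-o(L)}$. So $\alpha_{j-1}=1$ and $L_{j-1}$ is short. Since $\alpha_\ell=1$, downward induction shows that the signs alternate and that $L_0,\dots,L_{\ell-1}$ are short. Consequently
$$s(r_j)-s(a)=\e\big(\tfrac12L_0+L_1+\dots+L_{j-1}\big)=\big(j-\tfrac12+o(1)\big)\,q\,\e|\log\e| .$$
As $s'(a)=a^{\eta/2}$, this is (i).

\subsection{Case (ii)}
Here $V_j<0$. If $\alpha_{j-1}=1$, then \eqref{ub} gives $\alpha_jE(L_j)\ge e^{-L-o(L)}$. Starting from $\alpha_0=1$, we find that the signs alternate and that $L_1,\dots,L_\ell$ are short. Summing the gaps from the right and using $s'(b)=b^{\eta/2}$ gives (ii). \qed

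\section{Proof of Theorem \ref{T3}}

Now $s(r)=r^2/2$, and $V_j=\lambda_j=0$ in \eqref{bal}. We again argue along subsequences, and assume that all ratios of gaps converge.

\emph{Step 1: the side with more layers.} Let $L$ be the smallest gap of the whole configuration. Consider a side $i$ on which some gap is $(1+o(1))L$. Proposition \ref{Pbal} applies to all its peaks. We have $D(P_1,P_1')\ge L+2\rho_a/\e\ge(1+c)L$, so the third term in \eqref{bal} is absorbed in the error. Thus
\begin{equation}\label{bb}
\alpha_{j-1}E(L_{j-1})-\alpha_jE(L_j)=O(e^{-(1+\vartheta)L}).
\end{equation}
If one of $L_{j-1}$ and $L_j$ is $(1+o(1))L$, then by \eqref{bb} so is the other, and $\alpha_{j-1}=\alpha_j$. Hence all gaps on this side are $(1+o(1))L$, and all $\alpha_j$ equal $\alpha_0=1$. By \eqref{sum}, $\e L\to(\rho_b-\rho_a)/\ell_i$.

If the other side is occupied, its gaps are at least $L$, so \eqref{sum} gives $\ell_{3-i}\le\ell_i$. If $\ell_1>\ell_2$, this forces $i=1$. If $\ell_1=\ell_2$, then by \eqref{sum} all gaps on both sides are $(1+o(1))L$, and we may take $i=1$. This proves (i) and the alternation of signs on side $1$.

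\emph{Step 2: the other side.} Assume $\ell_2\ge1$, and let $P_j$, $L_j$, $\alpha_j$ refer to side $2$. By Step 1, all gaps are of order $1/\e$. So hypothesis (b) of Proposition \ref{Pbal} holds for any $L=O(1/\e)$.

For $j\ge2$, apply the proposition to $P_j$ with $L=\min\{L_{j-1},L_j\}$. We get \eqref{bb}, and therefore $L_{j-1}=(1+o(1))L_j$ and $\alpha_{j-1}=\alpha_j$. Since $\alpha_{\ell_2}=1$, the signs alternate. Let $t=\lim\e\xi_1\in(\rho_a,\rho_b)$. By \eqref{sum} and \eqref{geo},
$$\e L_0\to2(t-\rho_a),\qquad\e L_j\to H(t)\quad(1\le j\le\ell_2),\qquad\e D_1\to\Theta(t)+\Theta(\rho_{1,1}),$$
where $D_1=D(P_1,P_1')$.

Now apply the proposition to $P_1$ with $L=\min\{L_0,L_1,D_1\}$. It gives
$$E(L_0)-E(L_1)-\sigma_{1,1}\sigma_{2,1}E(D_1)=O(e^{-(1+\vartheta)L}).$$
If $\sigma_{1,1}\ne\sigma_{2,1}$, this forces $L_1=\min\{L_0,D_1\}+o(L)$. If $\sigma_{1,1}=\sigma_{2,1}$, it forces $L_0=\min\{L_1,D_1\}+o(L)$. Hence $t$ solves \eqref{tt}.

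Finally, $H$ is strictly decreasing and $0\le\Theta'<1$. So in each equation of \eqref{tt} the difference of the two sides is strictly monotone in $t$, and the solution is unique. The limits therefore do not depend on the subsequence, and (ii) follows. \qed

\end{document}
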